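# On the island particle model: sharp expansions for all population sizes, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double bootstrap algorithm runs $N_2$ interacting particle filters, called islands, with $N_1$ particles each. Vergé, Dubarry, Del Moral and Moulines computed its bias and variance in the iterated limit $N_2\to\infty$, then $N_1\to\infty$. We expand every moment of the error to all orders in $1/N_1$ and $1/N_2$. The remainder has the optimal order $N_1^{-K}N_2^{-L}$ and is controlled for all $N_1,N_2\ge1$. In particular, the bias and the variance are determined up to $O((N_1N_2)^{-2})$, however the particles are divided among the islands. At a fixed horizon the potentials need only be positive and bounded. Under the classical multi-step mixing condition, all the estimates are uniform in time.

## 1 Introduction

Interacting particle systems are the standard tool for approximating Feynman–Kac measures, which arise in nonlinear filtering, rare event analysis and Bayesian computation [3]. Let $(X_n)_{n\ge0}$ be a Markov chain on measurable spaces $(E_n)_{n\ge0}$, with initial law $\eta_0$ and kernels $(M_n)_{n\ge1}$. Let $g_n:E_n\to(0,\infty)$ be bounded measurable potentials. The measures to be approximated are
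$$\eta_n(f)=\mathbb E\Big[f(X_n)\prod_{p<n}g_p(X_p)\Big]\Big/\,\mathbb E\Big[\prod_{p<n}g_p(X_p)\Big].$$

To compute them in parallel, Vergé, Dubarry, Del Moral and Moulines [1] divide $N=N_1N_2$ particles into $N_2$ islands of size $N_1$, and resample both the particles and the islands. Their main result [1, Theorem 5] identifies the limits of $N$ times the bias and $N$ times the variance of this *double bootstrap* algorithm. The horizon is fixed, $N_2$ tends to infinity first and $N_1$ second, and no rate is given. The result therefore does not cover a bounded number of processors, comparable values of $N_1$ and $N_2$, or long runs.

Del Moral, Moulines, Olsson and Vergé [2] later proved a central limit theorem in which both sizes tend to infinity together, also for adaptive island selection. They bounded its asymptotic variance uniformly in time. These results concern the limiting law rather than the bias and variance of the finite system. For related algorithms with butterfly interactions, [7, 8] give time-uniform $L^q$ bounds with an extra factor $\sqrt{\log N_2}$. For a single population, expansions of particle distributions in powers of $1/N$ go back to Del Moral, Patras and Rubenthaler [4]. Time-uniform higher-order estimates for interacting diffusions are proved in [5].

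In this paper we obtain a complete expansion in both sizes. Its first-order case replaces the iterated limit of [1] by
$$\Big|N\,\mathbb E\big[\eta_n^{N_1,N_2}(f)-\eta_n(f)\big]-\big(B_n^{N_1,\infty}+B_n^{\infty,N_2}-B_n^{\infty,\infty}\big)\Big|\le \frac CN\qquad\text{for all }N_1,N_2\ge1,$$
with explicit coefficients, and by the analogous bound for the variance. Under mixing, $C$ does not depend on $n$.

The obstacle to time-uniformity is that the usual mixing constants of the island-level model deteriorate exponentially with $N_1$. We first expand in $1/N_1$ with constants free of $N_2$, using the classical telescoping decomposition [3, Section 7.4] along the ancestral line of an island. We then expand in $1/N_2$ with constants polynomial in $N_1$. An interpolation argument of Landau–Kolmogorov type combines the two expansions and removes the polynomial loss.

The second expansion needs to know how fast a particle filter forgets its initial configuration. Karjalainen, Lee, Singh and Vihola [6] showed that $O(\log N_1)$ steps suffice under one-step mixing. We prove a polynomial bound under multi-step mixing.

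Section 2 recalls the algorithm and Section 3 states the expansions. Section 4 gives some consequences and the forgetting estimate. Section 5 solves an example which shows that the remainders are sharp. The proofs are in Section 6.

## 2 The algorithm

Test functions are bounded and measurable, and $\|\cdot\|$ is the uniform norm. Put $Q_{p+1}=g_pM_{p+1}$ and $Q_{p,n}=Q_{p+1}\cdots Q_n$, with $Q_{n,n}$ the identity. Define
$$\Phi_{p,n}(\mu)=\frac{\mu Q_{p,n}}{\mu Q_{p,n}1},\qquad P_{p,n}=\frac{Q_{p,n}}{\eta_pQ_{p,n}1},\qquad G_{p,n}=P_{p,n}1,\qquad T_{p,n}f=P_{p,n}(f-\eta_nf).$$
We abbreviate $\Phi_{p+1}=\Phi_{p,p+1}$, $T_p=T_{p,p+1}$ and $\bar g_p=G_{p,p+1}=g_p/\eta_p(g_p)$. Then $\eta_n=\Phi_{p,n}(\eta_p)$ and $T_{p,t}T_{t,n}=T_{p,n}$. For any probability measure $\mu=\eta_p+D$,
$$\big(\Phi_{p+1}(\mu)-\eta_{p+1}\big)(f)=\frac{D(T_pf)}{1+D(\bar g_p)}.\tag{1}$$

An island is a vector $\mathbf z\in E_p^{N_1}$, with empirical measure $\mu_{\mathbf z}$. The island Feynman–Kac model of [1] is defined by
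$$\boldsymbol\eta_0=\eta_0^{\otimes N_1},\qquad \mathbf g_p(\mathbf z)=\mu_{\mathbf z}(g_p),\qquad \mathbf M_{p+1}(\mathbf z,\cdot)=\Phi_{p+1}(\mu_{\mathbf z})^{\otimes N_1}.$$
Bold symbols refer to this model. If $\mathbf f(\mathbf z)=\mu_{\mathbf z}(f)$, then $\mathbf Q_{p+1}\mathbf f(\mathbf z)=\mu_{\mathbf z}(Q_{p+1}f)$. Hence, as observed in [1],
$$\boldsymbol\eta_n(\mathbf f)=\eta_n(f),\qquad \mathbf P_{p,n}\mathbf f(\mathbf z)=\mu_{\mathbf z}(P_{p,n}f).\tag{2}$$

The double bootstrap algorithm is the bootstrap filter with $N_2$ particles for this model. It starts from $N_2$ independent islands with law $\boldsymbol\eta_0$. Write $\mu_p^i$ for the empirical measure of island $i$ at time $p$, and $\mathcal F_p$ for the history up to time $p$. Given $\mathcal F_p$, the next islands are generated independently:

- *Selection.* Each chooses parent $i$ with probability $\omega_p^i=\mu_p^i(g_p)/\sum_j\mu_p^j(g_p)$.
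- *Mutation.* It is then filled with $N_1$ independent draws from $\Phi_{p+1}(\mu_p^i)$.

The estimator and its errors are
$$\eta_p^{N_1,N_2}=\frac1{N_2}\sum_i\mu_p^i,\qquad D_p^i=\mu_p^i-\eta_p,\qquad e_p=\eta_p^{N_1,N_2}-\eta_p.$$

## 3 Non-asymptotic analysis of the double bootstrap algorithm

Throughout, $x=1/N_1$, $y=1/N_2$ and $N=N_1N_2$. For time-uniform statements we use the classical mixing condition.

**(M)** There are $m\ge1$, $\kappa\ge1$ and probability measures $\varphi_t$ such that, for all $p$, we have $g_p(z)\le\kappa g_p(z')$ for all $z,z'$, and the kernel $M_{p+1}\cdots M_{p+m}$ has a density with values in $[1/\kappa,\kappa]$ with respect to $\varphi_{p+m}$.

In Sections 3 and 4, constants $C$ and $O(\cdot)$ terms obey the following convention.

- In general, they depend only on the indices $k,K,L,a,b$, on $n$, and on $\max_{p<n}\|\bar g_p\|$.
- **Under (M), they depend only on $k,K,L,a,b,m,\kappa$, and not on $n$.**

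In particular, they never depend on $N_1$ or $N_2$.

**Theorem 1.** *Let $n\ge0$, $k\ge1$ and $\|f_1\|,\dots,\|f_k\|\le1$. Set*
$$u_n(x,y)=\mathbb E\big[e_n(f_1)\cdots e_n(f_k)\big].$$
*There are coefficients $c_a(y)$, $d_b(x)$ and $c_{ab}$, for $a,b\ge0$, such that for all $K,L\ge1$ and all $N_1,N_2\ge1$,*
$$\Big|u_n(x,y)-\sum_{a<K}c_a(y)x^a-\sum_{b<L}d_b(x)y^b+\sum_{a<K,\,b<L}c_{ab}x^ay^b\Big|\le \frac{C}{N_1^KN_2^L}.\tag{3}$$
*They satisfy $|c_{ab}|\le C$ and*
$$\Big|c_a(y)-\sum_{b<L}c_{ab}y^b\Big|\le Cy^L,\qquad \Big|d_b(x)-\sum_{a<K}c_{ab}x^a\Big|\le Cx^K.\tag{4}$$
*A coefficient vanishes if one of its indices is smaller than $k/2$.*

*Proof.* See Section 6.4.

In particular, $u_n$ has the joint expansion
$$u_n=\sum_{1\le a<K,\ 1\le b<L}c_{ab}x^ay^b+O(x^Ky+xy^L).$$
The form (3) is stronger, since it remains accurate to any order when one of the two sizes stays bounded.

We now make the first order explicit. Fix $\|f\|\le1$ and put $h_\ell=T_{\ell,n}f$. With $0^0=1$, define
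$$B_n^{\infty,N_2}=-\sum_{0\le\ell\le p\le n}(1-y)^{p-\ell}\,\eta_\ell\big[(G_{\ell,n}-G_{\ell,p})h_\ell\big],\qquad V_n^{\infty,N_2}=\sum_{0\le\ell\le p\le n}(1-y)^{p-\ell}\,\eta_\ell(h_\ell^2),$$
$$B_n^{N_1,\infty}=-N_1\sum_{p=0}^n\int\mu_{\mathbf z}(G_{p,n})\,\mu_{\mathbf z}(h_p)\,\boldsymbol\eta_p(\mathrm d\mathbf z),\qquad V_n^{N_1,\infty}=N_1\sum_{p=0}^n\int\mu_{\mathbf z}(h_p)^2\,\boldsymbol\eta_p(\mathrm d\mathbf z).$$
Let $B_n^{\infty,\infty}$ and $V_n^{\infty,\infty}$ be given by the first line with $y=0$. They are the constants $B_n+\widetilde B_n$ and $V_n+\widetilde V_n$ of [1]. Taking $y=1$ gives the single-island constants $B_n$ and $V_n$.

**Theorem 2.** *For all $N_1,N_2\ge1$,*
$$\big|N\,\mathbb E[e_n(f)]-\big(B_n^{N_1,\infty}+B_n^{\infty,N_2}-B_n^{\infty,\infty}\big)\big|\le C/N,$$
$$\big|N\operatorname{Var}(e_n(f))-\big(V_n^{N_1,\infty}+V_n^{\infty,N_2}-V_n^{\infty,\infty}\big)\big|\le C/N.$$
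*Moreover, $|B_n^{\infty,\infty}|\le C$, $|B_n^{N_1,\infty}-B_n^{\infty,\infty}|\le C/N_1$ and $|B_n^{\infty,N_2}-B_n^{\infty,\infty}|\le C/N_2$. The same three bounds hold for $V$.*

*Proof.* See Section 6.5.

The limits in [1, Theorem 5] are therefore joint limits, attained at the rate $1/N_1+1/N_2$. Under (M) they are attained uniformly in time.

## 4 Extensions

### 4.1 Moments and fluctuations

**Corollary 1.** *For every $k\ge1$, $|\mathbb E[e_n(f)^k]|\le CN^{-\lceil k/2\rceil}$. As $N_2\to\infty$, the bounded Lipschitz distance between the law of $\sqrt N\,e_n(f)$ and $\mathcal N(0,V_n^{N_1,\infty})$ tends to zero uniformly in $N_1\ge1$. Under (M), the convergence is also uniform in $n$.*

*Proof.* See Section 6.5.

Thus, under (M), the error is $O(N^{-1/2})$ in every $L^q$, uniformly in time. The central limit theorem requires no relation between $N_1$, $N_2$ and $n$.

### 4.2 Interacting versus independent islands

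Averaging $N_2$ independent islands leaves the bias of one island unchanged and divides its variance by $N_2$. Applying Theorem 2 with one island and with $N_2$ islands, we find that the mean squared errors satisfy
$$N\big(\mathrm{MSE}_{\rm independent}-\mathrm{MSE}_{\rm double}\big)=\frac{N_2}{N_1}B_n^2-\big(V_n^{\infty,N_2}-V_n\big)+O\Big(\frac1{N_1}+\frac{N_2}{N_1^2}\Big).$$
In [1], interaction is recommended when $N_1\widetilde V_n<N_2B_n^2$. That threshold lies in the regime $N_1\asymp N_2$, which an iterated limit does not reach. The formula above justifies it there.

### 4.3 Forgetting of a single island

The *common mass* of two measures $\nu,\nu'$ is the total mass of $\nu\wedge\nu'$.

**Proposition 1.** *Assume (M). For every $N_1$ there is $t_0\le C\log(1+N_1)$ such that, for all $s,\mathbf z,\mathbf z'$, the laws $\mathbf M_{s+1}\cdots\mathbf M_{s+t_0}(\mathbf z,\cdot)$ and $\mathbf M_{s+1}\cdots\mathbf M_{s+t_0}(\mathbf z',\cdot)$ have common mass at least $(1+N_1)^{-C}$.*

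*Proof.* See Section 6.3.

## 5 An exactly solvable example

Let $E_n=\{-1,1\}$, let $\eta_0$ be uniform, and take $g_n\equiv1$ and $M_n(z,\cdot)=\rho\delta_z+(1-\rho)\eta_0$. Condition (M) holds for $0<\rho<1$. With $f(z)=z$, put $s_n=\mathbb E[\mu_n^1(f)^2]$ and $u_n=\mathbb E[e_n(f)^2]$. Then $s_0=x$, $u_0=xy$, and
$$s_{n+1}=x+(1-x)\rho^2s_n,\qquad u_{n+1}=ys_{n+1}+(1-y)\rho^2u_n.$$
Solving these recursions gives
$$u_n=xy\sum_{i+j\le n}\rho^{2(i+j)}(1-x)^i(1-y)^j .$$
Hence, for $K,L\ge1$,
$$c_{KL}=(-1)^{K+L}\sum_{i+j\le n}\rho^{2(i+j)}\binom i{K-1}\binom j{L-1},$$
which is nonzero for $n\ge K+L-2$. The remainder in (3) is asymptotic to $c_{KL}x^Ky^L$ as $x,y\to0$, so its order cannot be improved for any $K,L$.

For $\rho=1$ we get $u_n\to1$ as $n\to\infty$. Some mixing assumption is therefore necessary for uniformity in time.

## 6 Proofs

We work in one of two settings.

**(F)** The horizon $n$ is fixed, and $\|\bar g_p\|\le\Gamma$ for $p<n$, where $\Gamma\ge1$.

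**(H)** For some $A\ge2$, all $p\le t$ and all probability measures $\mu,\nu$,
$$A^{-1}\le G_{p,t}\le A,\qquad |\Phi_{p,t}(\mu)f-\Phi_{p,t}(\nu)f|\le Ae^{-(t-p)/A}\|f\|.$$

Condition (M) implies (H) with $A=A(m,\kappa)$; see [3, Section 4.3]. Indeed, (M) gives $Q_{p,p+m}(z,\cdot)\le\kappa^{m+2}Q_{p,p+m}(z',\cdot)$, which yields the bounds on $G_{p,t}$. Moreover, $\Phi_{p,t}(\mu)$ is a mixture of the laws $R_{p+1}\cdots R_t(z,\cdot)$, where
$$R_s(z,\mathrm dz')=M_s(z,\mathrm dz')\,G_{s,t}(z')/M_sG_{s,t}(z),\tag{5}$$
and products of $m$ consecutive kernels $R_s$ satisfy a Doeblin condition with constant $\kappa^{-2m-4}$.

In Sections 6.1 and 6.2, $U\lesssim U'$ means $U\le CU'$ with the following constants.

- Under (F), $C$ depends only on $n$, $\Gamma$ and the orders of the moments and expansions involved.
- Under (H), $C=C_0A^{C_0}$, where $C_0$ depends only on those orders. **This polynomial dependence on $A$ will be needed.**

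In both settings there is $A_1\lesssim1$ such that, for $p\le t\le n$,
$$\|T_{p,t}f\|\le A_1e^{-(t-p)/A_1}\|f\|.\tag{6}$$
Under (F), take $A_1=n+2e\Gamma^n$. Under (H), take $A_1=A^2$, because $T_{p,t}f(z)=G_{p,t}(z)(\Phi_{p,t}(\delta_z)f-\eta_tf)$.

### 6.1 Moments of a single island

**Lemma 1.** *Assume (H) and let $\|f\|\le1$. There are deterministic functions $\psi_p,\psi_p'$, bounded by $1$, with the following property. For any probability measures $\lambda_s,\dots,\lambda_n$, setting $\nu_s=\eta_s$ and $\nu_p=\Phi_p(\lambda_{p-1})$ for $p>s$,*
$$|(\lambda_n-\eta_n)f|\le A^3\sum_{p=s}^ne^{-(n-p)/A}\big(|(\lambda_p-\nu_p)\psi_p|+|(\lambda_p-\nu_p)\psi_p'|\big).$$

*Proof.* We have $(\lambda_n-\eta_n)f=\sum_p\Delta_p$, where $\Delta_p=\Phi_{p,n}(\lambda_p)f-\Phi_{p,n}(\nu_p)f$. Put $\theta_p=\Phi_{p,n}(\lambda_p)f-\eta_nf$, so that $\lambda_p(T_{p,n}f)=\theta_p\lambda_p(G_{p,n})$. Then
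$$\Delta_p\,\nu_p(G_{p,n})=(\lambda_p-\nu_p)(T_{p,n}f)-\theta_p(\lambda_p-\nu_p)(G_{p,n}).$$
Here $|\theta_p|\le Ae^{-(n-p)/A}$ and $\nu_p(G_{p,n})\ge1/A$. Take $\psi_p=A^{-2}e^{(n-p)/A}T_{p,n}f$ and $\psi_p'=G_{p,n}/A$. ∎

**Lemma 2.** *In both settings, $\|D_t^1(f)\|_{L^q}\lesssim x^{1/2}\|f\|$ for all $t\le n$ and $q\ge2$.*

*Proof.* Let $\|f\|\le1$.

*Setting (F).* We use induction on $t$. The case $t=0$ follows from Hoeffding's inequality. Let $I$ be the parent of island 1 at time $t+1$. Given this parent, the island is an i.i.d. sample, so its sampling error is $\lesssim x^{1/2}$ in $L^q$.

The remaining error $\zeta=(\Phi_{t+1}(\mu_t^I)-\eta_{t+1})f$ satisfies $|\zeta|\le2$. By (1), $\zeta=D_t^I(T_tf)-\zeta D_t^I(\bar g_t)$. On the event $\{|e_t(\bar g_t)|\le1/2\}$ we have $\omega_t^i\le2\Gamma/N_2$. Exchangeability and the inequalities of Markov and Jensen then give, for $\|h\|\le1$,
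$$\mathbb E|D_t^I(h)|^q\le2\Gamma\,\mathbb E|D_t^1(h)|^q+4^q\,\mathbb E|D_t^1(\bar g_t)|^q.$$
This completes the induction.

*Setting (H).* It suffices to treat $t=n$. Let $\lambda_0,\dots,\lambda_n$ be the empirical measures of the ancestors of island 1 at time $n$. Define $\nu_p$ as in Lemma 1, with $s=0$. Fix $p$ and $\|\psi\|\le1$.

For $t\ge p$, let $\xi_t^i$ be the sampling error on $\psi$ made when the time-$p$ ancestor of island $i$ at time $t$ was created. Thus $\xi_n^1=(\lambda_p-\nu_p)\psi$. Put $U_t^i=\exp(N_1(\xi_t^i)^2/4)$. Hoeffding's inequality gives $\mathbb EU_p^1\le3$. Since $\omega_t^i\le A^2/N_2$,
$$\mathbb EU_{t+1}^1=\mathbb E\sum_i\omega_t^iU_t^i\le A^2\,\mathbb EU_t^1.$$
Therefore $\mathbb EU_n^1\le3A^{2(n-p)}$, which implies
$$\|(\lambda_p-\nu_p)\psi\|_{L^q}\le C_q\,x^{1/2}\sqrt{1+(n-p)\log A}.$$
Insert this in Lemma 1 and sum over $p$. ∎

### 6.2 Expansion in the island size

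**Proposition 2.** *In both settings there are polynomials $c_a(y)=\sum_bc_{ab}y^b$, independent of $N_1,N_2$ and zero for $a<k/2$, such that $|c_{ab}|\lesssim1$ and, for all $K,L,N_1,N_2\ge1$,*
$$\Big|u_n(x,y)-\sum_{a<K}c_a(y)x^a\Big|\lesssim x^K,\qquad\Big|c_a(y)-\sum_{b<L}c_{ab}y^b\Big|\lesssim y^L.$$

*Proof.* It suffices to treat $2K>k$. Add a time $-1$ with a one-point state space, $g_{-1}=1$ and $M_0=\eta_0$. Then $D_{-1}^i=0$ and $T_{-1}=0$.

*Step 1: monomials.* A monomial at time $p$ is a symbol $\alpha=(a,\pi,h_1,\dots,h_j)$. Here $a,j\ge0$, $\pi$ is a partition of $\{1,\dots,j\}$, and the $h_r$ are test functions on $E_p$. Its degree is $j$, its weight is $w=2a+j$, and its size is $|\alpha|=\prod_r\|h_r\|$. Its value is
$$[\alpha]=x^a\prod_{J\in\pi}\Big(\frac1{N_2}\sum_i\prod_{r\in J}D_p^i(h_r)\Big).$$
Hölder's inequality and Lemma 2 give
$$\mathbb E|[\alpha]|\lesssim x^{w/2}|\alpha|.\tag{7}$$
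We extend values linearly to formal finite combinations $F=\sum_\alpha F_\alpha\alpha$, and put $\|F\|=\sum_\alpha|F_\alpha||\alpha|$.

*Step 2: one transition.* Let $\alpha$ be a monomial at time $p+1$, of positive degree and weight less than $2K$. By homogeneity, assume $\|h_r\|=1$. The islands are i.i.d. given $\mathcal F_p$. Grouping equal island indices gives
$$\mathbb E\big([\alpha]\mid\mathcal F_p\big)=x^a\sum_{\sigma}W_{\pi\sigma}(y)\prod_{J\in\sigma}Z_J,\qquad W_{\pi\sigma}(y)=y^{|\pi|-|\sigma|}\prod_{l=0}^{|\sigma|-1}(1-ly).\tag{8}$$
Here $\sigma$ runs over the partitions coarser than or equal to $\pi$, and $Z_J=\mathbb E\big(\prod_{r\in J}D_{p+1}^1(h_r)\mid\mathcal F_p\big)$. The matrix $W(y)$ is stochastic for $y=1/N_2$, and $W(0)$ is the identity.

Conditioning on the parent and applying the moment–cumulant formula, we obtain
$$Z_J=\frac{N_2^{-1}\sum_i(1+D_p^i(\bar g_p))\,Z_J^i}{1+e_p(\bar g_p)},\qquad Z_J^i=\sum_\tau\prod_{J'\in\tau}x^{|J'|-1}\operatorname{cum}_{\Phi_{p+1}(\mu_p^i)}\big(h_r-\eta_{p+1}h_r:\ r\in J'\big),\tag{9}$$
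where $\tau$ runs over the partitions of $J$. Each joint cumulant is a universal polynomial in integrals $\Phi_{p+1}(\mu_p^i)(h)$, where $h$ is a product of the centred functions. By (1), such an integral equals $\eta_{p+1}(h)+D_p^i(T_ph)/(1+D_p^i(\bar g_p))$.

We expand these ratios, and the ratio in (9), by the identity
$$\zeta=v\sum_{l<2K}(-v')^l+(-v')^{2K}\zeta,\qquad\text{valid for }\zeta=\frac v{1+v'}.$$
Each ratio $\zeta$ is a difference of integrals of a bounded function, or a conditional expectation of a bounded variable. Hence $|\zeta|\lesssim1$, with no lower bound on the denominator required. The truncated sums are also $\lesssim1$.

Dropping the last term in each use of the identity therefore changes (8) by an amount $\lesssim N_2^{-1}\sum_i|D_p^i(\bar g_p)|^{2K}$. By Lemma 2, this has expectation $\lesssim x^K$.

What remains is a combination of monomials. Their number and degrees are bounded in terms of $K$, and their sizes are $\lesssim1$. Their coefficients are polynomials in $y$, free of $N_1$, and $\lesssim1$ for complex $|y|\le1$. We discard those of weight at least $2K$, at a cost $\lesssim x^K$ by (7).

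The weights of the remaining terms are constrained as follows.

- A singleton $J'=\{r\}$ in (9) contributes $D_p^i(T_ph_r)$, plus terms of higher degree.
- A block with $|J'|\ge2$ increases $a$, and contributes weight at least $2(|J'|-1)\ge|J'|$.
- The factors $1+D_p^i(\bar g_p)$ and $\sum_l(-e_p(\bar g_p))^l$ equal $1$ plus terms of positive degree.

So neither $a$ nor $w$ can decrease. The terms that preserve both are exactly those of
$$\mathsf S_p\alpha=\sum_\sigma W_{\pi\sigma}(y)\,(a,\sigma,T_ph_1,\dots,T_ph_j).$$
Denote the other terms by $\mathsf U_p\alpha$ when they have positive degree, and by $\mathsf U_p^0\alpha$ when they have degree zero. Extending these maps linearly, we have shown that
$$\big|\mathbb E[F]-\mathbb E[(\mathsf S_p+\mathsf U_p)F]-[\mathsf U_p^0F]\big|\lesssim x^K\|F\|,\qquad\|\mathsf U_pF\|+\|\mathsf U_p^0F\|\lesssim\|F\|.\tag{10}$$
The operator $\mathsf U_p$ strictly increases $a+w$, which is always less than $3K$.

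*Step 3: iteration.* Let $F_n=(0,\{\{1\},\dots,\{k\}\},f_1,\dots,f_k)$, so that $\mathbb E[F_n]=u_n$. Put $F_p=(\mathsf S_p+\mathsf U_p)F_{p+1}$ for $-1\le p<n$.

The absolute row sums of $W(y)$ equal $1$ for $y=1/N_2$, and are at most $1+C_K|y|$ for $|y|\le1$, with $C_K\ge1$. They are thus at most $e^{1/(2A_1)}$ on the set
$$\mathcal Y=\{1/N_2:N_2\ge1\}\cup\{y\in\mathbb C:|y|\le r_0\},\qquad r_0=1/(2C_KA_1).$$
For $y\in\mathcal Y$, (6) gives, on monomials of positive degree,
$$\|\mathsf S_p\cdots\mathsf S_{t-1}\|\le A_1^{2K}e^{-(t-p)/(2A_1)}.$$
Expand $F_p$ into words in $\mathsf S$ and $\mathsf U$. A nonzero word has fewer than $3K$ letters $\mathsf U$, separated by runs of letters $\mathsf S$. Summing over the lengths of the runs yields
$$\sum_{p\le n}\|F_p\|\lesssim1\qquad(y\in\mathcal Y).\tag{11}$$

Define the polynomials $c_a$ by $\sum_{p<n}[\mathsf U_p^0F_{p+1}]=\sum_{a<K}c_a(y)x^a$. Since $[F_{-1}]=0$, summing (10) and using (11) proves the first estimate. By uniqueness of the expansion as $N_1\to\infty$, $c_a$ does not depend on $K$. It vanishes for $2a<k$, because weights do not decrease.

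Finally, (11) gives $|c_a|\lesssim1$ on $\mathcal Y$, and $1/r_0\lesssim1$. Cauchy's estimates give $|c_{ab}|\lesssim1$, and the second estimate for $y\le r_0/2$. For $y=1/N_2>r_0/2$, the second estimate follows from $|c_a(y)|\lesssim1\lesssim y^L$. ∎

### 6.3 Proof of Proposition 1

Here constants depend only on $m$ and $\kappa$. We gradually replace the population by one whose law does not depend on $\mathbf z$, at a bounded cost in log-probability per step.

*Step 1: fresh particles.* Consider a bootstrap filter between times $t-m$ and $t$, with prescribed population sizes in $[v,2v]$. The selection law dominates $\kappa^{-1}$ times the uniform law. We may therefore realise it as follows. Independently of everything else, each child is *neutral* with probability $1/\kappa$ and then picks a uniform parent. Otherwise it picks its parent from the residual law.

Mark all particles at time $t-m$, and recursively mark the first neutral child of each marked particle. If $v'$ particles are marked, the number marked in the next generation has mean at least $(1-e^{-1/(2\kappa)})v'$. Its variance is at most $2v$, by the Efron–Stein inequality.

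Given the past at time $t-m$ and the neutral choices, the marked lines that reach time $t$ are disjoint and are independent chains with kernels $(M_p)$. By (M), $\eta_t\le\kappa^{m+1}\varphi_t$, so
$$M_{t-m+1}\cdots M_t(z,\cdot)\ge\kappa^{-m-2}\eta_t.$$
By Nummelin's splitting [9], we can declare each marked particle at time $t$ *fresh*, independently with probability $\kappa^{-m-2}$. This can be done so that the fresh positions are i.i.d. with law $\eta_t$, given the past at time $t-m$, the neutral choices and the set of fresh particles.

Chebyshev's inequality now provides a constant $\theta\in(0,1/8]$ such that, with probability at least $1-C/v$, there are at least $2\theta v$ fresh particles.

*Step 2: old and new particles.* Let $v_*$ be a large constant. If $N_1\le v_*$, consider the event that every child picks the parent with its own index for $m$ steps. It shows that the $m$-step kernel dominates $c\,\varphi_{s+m}^{\otimes N_1}$ for some constant $c>0$, which proves the claim.

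Assume $N_1>v_*$. Put $v_0=N_1$ and $v_{j+1}=\lceil(1-\theta)v_j\rceil$. Let $j_*\le C\log N_1$ be the first index with $v_{j_*}\le v_*$. Choose a constant $r\ge m$ with $2A^3e^{-r/A}\le1/4$. Starting at time $s$, divide time into:

- period $0$, of length $r+\lceil A\log N_1\rceil$;
- periods $1,\dots,j_*-1$, each of length $r$;
- one final step.

The total length is $t_0\le C\log N_1$.

Initially all particles are labelled *old*, and children inherit the label of their parent. Call the sequence of numbers of old children *admissible* if it lies in $I_j=[v_j,v_j+\sqrt{v_j}]\cap\mathbb N$ throughout each period $j\ge1$, and equals $0$ at the final step.

At the end of period $j$, apply Step 1 to the last $m$ steps of the old population. Relabel the first fresh particles as *new*, until $v_{j+1}$ old ones remain. This transfer *fails* if there are too few fresh particles. Along an admissible sequence, and for $v_*$ large, it requires at most $\theta v_j+\sqrt{v_j}\le2\theta v_j$ particles. After period $0$, the new population has size at least $\theta N_1/2$.

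Suppose there are $k_t$ old particles at time $t$. Let $o_t,o_t'\in[1/\kappa,\kappa]$ be the averages of $\bar g_t$ over the old and new populations. The number of old children is binomial with parameters $N_1$ and
$$p_t=\frac{k_to_t}{k_to_t+(N_1-k_t)o_t'}.$$
Given this number, the two populations perform independent bootstrap steps.

*Step 3: an auxiliary system.* Fix an admissible sequence. In the auxiliary system, the two populations evolve as separate bootstrap filters with the prescribed sizes, and transfers are made as above. If a transfer fails, we replace both the transferred particles and the remaining old particles by independent draws from $\eta_t$. The probability that some transfer fails is at most $\sum_{j<j_*}C/v_j\le1/8$, for $v_*$ large.

The new population receives deterministic numbers of i.i.d. $\eta_t$-distributed particles, independent of its own past. The law $\Sigma$ of the final configuration therefore does not depend on $\mathbf z$.

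On the event that the prescribed sequence occurs and no transfer fails, the true system has density
$$\Lambda=\prod_t\operatorname{Bin}(N_1,p_t)(k_{t+1})$$
with respect to the auxiliary one. The product is over the steps after period $0$, and $k_{t+1}$ is counted before any transfer.

For a random measure $\lambda$ at time $t$, write $\varepsilon(\lambda)=\sup_{\|f\|\le1}\|(\lambda-\eta_t)f\|_{L^2}$. By Lemma 1, a bootstrap filter with prescribed sizes at least $v$ satisfies
$$\varepsilon(\lambda_t)\le2A^3e^{-(t-p)/A}\varepsilon(\lambda_p)+Cv^{-1/2}.$$
The error at the end of period $0$ is thus at most $CN_1^{-1/2}$. Each later period turns an error $\varepsilon$ of either population into at most $\varepsilon/4+Cv_j^{-1/2}$.

A transfer adds or subtracts an i.i.d. $\eta_t$-sample, and reduces the old population by a factor of at most $2$. By the triangle inequality, it turns $\varepsilon$ into at most $2\varepsilon+Cv_j^{-1/2}$. This bound also covers the replacement made after a failure.

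Since $(v_j)$ decreases, induction shows that both errors are at most $Cv_j^{-1/2}$ throughout period $j\ge1$. Hence, in the auxiliary system,
$$\mathbb E\big[v_j(o_t-o_t')^2\big]\le C.\tag{12}$$

*Step 4: the cost.* Stirling's formula, together with the bound of relative entropy by the $\chi^2$-distance, gives for $0<k<N_1$
$$\operatorname{Bin}(N_1,p)(k)\ge c\,k^{-1/2}\exp\Big(-\frac{(k-N_1p)^2}{N_1p(1-p)}\Big).$$
In period $j\ge1$ we have
$$N_1p_t(1-p_t)\ge cv_j,\qquad |k_{t+1}-k_t|\le\sqrt{v_j},\qquad |N_1p_t-k_t|\le\kappa k_t|o_t-o_t'|.$$
The corresponding factor of $\Lambda$ is therefore at least $|I_j|^{-1}\exp\big(-C-Cv_j(o_t-o_t')^2\big)$. The final factor $(1-p_t)^{N_1}$ is bounded below by a constant, because $N_1p_t\le\kappa^2v_*$ and $1-p_t\ge c$.

Let $\mathcal A=\prod_{1\le j<j_*}|I_j|^r$ be the number of admissible sequences. By (12) and Markov's inequality, with auxiliary probability at least $3/4$, no transfer fails and $\Lambda\ge e^{-Ct_0}/\mathcal A$.

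The law of the true final configuration, restricted to the prescribed sequence, thus dominates $(e^{-Ct_0}/\mathcal A)\,\Sigma_{\mathbf z}$, where $\Sigma_{\mathbf z}\le\Sigma$ has mass at least $3/4$. The measures $\Sigma_{\mathbf z}$ and $\Sigma_{\mathbf z'}$ have common mass at least $1/2$. Summing over the $\mathcal A$ disjoint events gives common mass at least $e^{-Ct_0}/2$, as required. ∎

### 6.4 Proof of Theorem 1

**Lemma 3.** *Under (M), the island model satisfies (H) with a constant $A'\le(1+N_1)^C$, where $C=C(m,\kappa)$.*

*Proof.* By (2), $A^{-1}\le\mathbf G_{p,t}\le A$. The island versions of the kernels (5) therefore satisfy $\mathbf R_s\ge A^{-2}\mathbf M_s$. By Proposition 1, any two rows of a product of $t_0$ consecutive such kernels have common mass at least $\delta=A^{-2t_0}(1+N_1)^{-C}$. Hence
$$|\boldsymbol\Phi_{p,t}(\boldsymbol\mu)\mathbf f-\boldsymbol\Phi_{p,t}(\boldsymbol\nu)\mathbf f|\le2(1-\delta)^{\lfloor(t-p)/t_0\rfloor}\|\mathbf f\|\le4e^{-\delta(t-p)/t_0}\|\mathbf f\|$$
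for every bounded $\mathbf f$. Take $A'=\max(4,A,t_0/\delta)$. ∎

From now on, constants follow the convention of Section 3. Proposition 2 provides $c_a$ and $c_{ab}$, the first bound in (4), and
$$\Big|u_n-\sum_{a<K}c_a(y)x^a\Big|\le Cx^K.\tag{13}$$

Now view the algorithm as a *single* island of $N_2$ particles for the island model, with test functions $\mathbf z\mapsto\mu_{\mathbf z}(f_j)$, and apply Proposition 2 again. We obtain coefficients $d_b(x)$, zero for $b<k/2$, such that
$$\Big|u_n-\sum_{b<L}d_b(x)y^b\Big|\le Cx^{-\gamma_L}y^L\tag{14}$$
for some integers $\gamma_L\ge0$. At a fixed horizon we can take $\gamma_L=0$, because $\|\bar{\mathbf g}_p\|\le\|\bar g_p\|$. Under (M), we use Lemma 3 and the polynomial dependence on $A'$, so that $\gamma_L$ depends only on $k,L,m,\kappa$.

*Expansion of $d_b$.* Fix $b$, $K$ and $N_1$. Put $\gamma=\gamma_{b+1}$, $K'=K+(K+\gamma)b$ and $H=N_1^{K+\gamma}$. Let $\delta_i=d_i(x)-\sum_{a<K'}c_{ai}x^a$. By (13), (14) and the first bound in (4),
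$$\Big|\sum_{i\le b}\delta_iy^i\Big|\le C\big(x^{K'}+x^{-\gamma}y^{b+1}\big)\qquad\text{for every }y=1/N_2.$$
Use this at $N_2=H,2H,\dots,(b+1)H$, and invert the fixed Vandermonde matrix of $1,1/2,\dots,1/(b+1)$. This gives
$$|\delta_b|\le CH^b\big(x^{K'}+x^{-\gamma}H^{-b-1}\big)=2Cx^K.$$
The second bound in (4) follows. It also shows that $c_{ab}=0$ for $b<k/2$.

*The mixed remainder.* Let $\mathcal R_{K,L}$ be the expression inside the absolute value in (3), and put $\gamma=\gamma_{L+1}$.

Suppose first that $y\le x^{K+\gamma}$. Write
$$\mathcal R_{K,L}=\mathcal R_{K,L+1}+y^L\Big(d_L(x)-\sum_{a<K}c_{aL}x^a\Big).$$
By (14) and (4), $|\mathcal R_{K,L+1}|\le Cx^{-\gamma}y^{L+1}\le Cx^Ky^L$. The other term is $O(x^Ky^L)$ by (4).

Suppose now that $y>x^{K+\gamma}$. With $K'=K+(K+\gamma)L$, write
$$\mathcal R_{K,L}=\mathcal R_{K',L}+\sum_{K\le a<K'}x^a\Big(c_a(y)-\sum_{b<L}c_{ab}y^b\Big).$$
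By (13) and (4), $|\mathcal R_{K',L}|\le Cx^{K'}\le Cx^Ky^L$. The sum is $O(x^Ky^L)$ by (4). This proves (3). ∎

### 6.5 Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* We first compute $c_1$ for $k=2$. In Section 6.2, a term of degree zero and weight $2$ arises in only one way. The two indices merge into one block under $W$, and at some time $\ell$ this block is replaced by $x$ times a covariance under $\eta_\ell$. By then $W$ has been applied $n-\ell+1$ times, and each application merges two blocks with probability $y$. Hence
$$c_1(y)=\sum_{\ell=0}^n\big[1-(1-y)^{n-\ell+1}\big]\,\eta_\ell\big(T_{\ell,n}f_1\cdot T_{\ell,n}f_2\big).\tag{15}$$
For $f_1=f_2=f$, this equals $yV_n^{\infty,N_2}$.

For $k=1$, note that $\mathbb E(\eta_{p+1}^{N_1,N_2}\mid\mathcal F_p)=\Phi_{p+1}(\eta_p^{N_1,N_2})$. By (1) and Lemma 2, for fixed $n$,
$$\mathbb E[e_n(f)]=-\sum_{p<n}\mathbb E\big[e_p(\bar g_p)\,e_p(h_p)\big]+O(x^{3/2}).$$
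Apply (15) at horizon $p$, using $T_{\ell,p}\bar g_p=G_{\ell,p+1}-G_{\ell,p}$. This gives
$$c_1(y)=-\sum_{0\le\ell\le p<n}\ \sum_{s=\ell}^py(1-y)^{s-\ell}\,\eta_\ell\big[(G_{\ell,p+1}-G_{\ell,p})h_\ell\big]=yB_n^{\infty,N_2},$$
where the last equality follows by summing over $p$ first.

Apply these two formulas with $y=1$ to the island model, and use (2). We get $d_1(x)=xB_n^{N_1,\infty}$ for $k=1$, and $d_1(x)=xV_n^{N_1,\infty}$ for $k=2$. The respective values of $c_{11}$ are $B_n^{\infty,\infty}$ and $V_n^{\infty,\infty}$.

Theorem 1 with $K=L=2$ now gives the claims for the bias and for the second moment. The squared bias is $O(N^{-2})$, so the claim for the variance follows. ∎

*Proof of Corollary 1.* The moment bound is (3) with $K=L=\lceil k/2\rceil$. It shows that the odd moments of $\sqrt N\,e_n(f)$ are $O(N^{-1/2})$.

Let $k=2s$. In the construction of Section 6.2 with a single island, the only terms that preserve the weight are those in which indices are propagated by $T$ or removed in pairs. Summing over the pairings, and over the time at which each pair is removed, gives $c_s(1)=(2s-1)!!\,V_n^s$. For the island model this reads $d_s(x)=(2s-1)!!\,(xV_n^{N_1,\infty})^s$. By (3) with $K=s$ and $L=s+1$,
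$$\Big|\mathbb E\big[(\sqrt N\,e_n(f))^{2s}\big]-(2s-1)!!\,(V_n^{N_1,\infty})^s\Big|\le C/N_2.$$

The variances $V_n^{N_1,\infty}$ are bounded. Any sequence of parameters with $N_2\to\infty$, in which $n$ may vary under (M), therefore has a subsequence along which they converge. The method of moments applies along that subsequence, which proves the uniform convergence. ∎
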